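# Second-order accurate tests for the Behrens–Fisher problem in every dimension and under every covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proposed a randomization test for the high-dimensional Behrens–Fisher problem and proved that its size tends to the nominal level under arbitrary covariances. We determine the exact order of the error. With four moments it is $O(1/n)$, uniformly in the dimension, unless 80 eigenvalues carry almost all of the squared spectral mass. With a fixed larger number of moments it is $O(n^{-1/2})$ for every spectrum. Both orders are attained. Under the same larger moment condition, a small modification of the test has error $O(1/n)$ for all dimensions, covariances and ratios of sample sizes, with no asymptotic loss of power. We assume neither symmetry nor Cramér's condition. The proofs rest on sharp dimension-free Berry–Esseen theorems for quadratic statistics.

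## 1. Results

Let $Y_{k,j}\in\mathbb R^p$, for $k=1,2$ and $j\le n_k$, be independent with means $\mu_k$ and covariances $\Sigma_{k,j}$. Put
$$\bar\Sigma_k=\frac1{n_k}\sum_j\Sigma_{k,j},\qquad \Psi_0=\frac{\bar\Sigma_1}{n_1}+\frac{\bar\Sigma_2}{n_2}\ne0,\qquad m_k=\lfloor n_k/2\rfloor,\qquad n=\min(m_1,m_2)\ge2 .$$
The statistic of Chen and Qin [1] for testing $\mu_1=\mu_2$ is
$$T=\sum_{k=1}^2\frac{\sum_{i\ne j}\langle Y_{k,i},Y_{k,j}\rangle}{n_k(n_k-1)}-\frac{2\sum_{i,j}\langle Y_{1,i},Y_{2,j}\rangle}{n_1n_2}.$$
Let $T^*$ be the same statistic computed from the vectors $\varepsilon_{k,j}\tilde Y_{k,j}$, $j\le m_k$. Here $\tilde Y_{k,j}=(Y_{k,2j}-Y_{k,2j-1})/2$, and the $\varepsilon_{k,j}$ are independent random signs.

The **Wang–Xu test** [2] rejects when $T$ exceeds the $(1-\alpha)$-quantile of $T^*$ given the data.

We also introduce a **dithered test**. Let $T^*_1,\dots,T^*_{100}$ be further copies of $T^*$, computed with fresh signs, and put $T^\dagger=\frac1{10}\sum_lT_l^*$. The test rejects when $T+hT^\dagger$ exceeds the $(1-\alpha)$-quantile of $T^*+hT^\dagger$ given the data.

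**Condition A$(\nu,K)$.** For all $k,j$ and $v\in\mathbb R^p$,
$$K^{-1}\bar\Sigma_k\preceq\Sigma_{k,j}\preceq K\bar\Sigma_k,\qquad \|\langle Y_{k,j}-\mu_k,v\rangle\|_\nu\le K\|\langle Y_{k,j}-\mu_k,v\rangle\|_2 .$$

The first requirement is automatic in the classical Behrens–Fisher problem, and it places no restriction on $\bar\Sigma_1$ or $\bar\Sigma_2$. For $\nu=4$, the second is equivalent to the moment assumption of [2].

With eigenvalues in decreasing order, set
$$\kappa=\sum_{l>80}\lambda_l(\Psi_0)^2\Big/\operatorname{tr}\Psi_0^2 .$$
In the regime where $T$ is asymptotically normal, $\kappa\to1$.

**Theorem 1.** There is an absolute constant $\nu_0$ such that the following hold when $\mu_1=\mu_2$, for all $p,n_1,n_2$ and $\alpha\in(0,1)$. The constant $C$ depends only on $\alpha$ and $K$.

- **(a)** Under A$(4,K)$ and $\kappa\ge1/K$, the Wang–Xu test satisfies $|P(\text{reject})-\alpha|\le C/n$.
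- **(b)** Under A$(\nu_0,K)$, it satisfies $|P(\text{reject})-\alpha|\le C/\sqrt n$ for all covariances.
- **(c)** Under A$(\nu_0,K)$, the dithered test with $h=n^{-1/4}$ satisfies $|P(\text{reject})-\alpha|\le C/n$ for all covariances.
- **(d)** Under A$(4,K)$, the dithered test with any $h\in(0,1]$ has error at most $C(\alpha,K,h)/n$ for all covariances.

**Theorem 2.**

- **(i)** The order $n^{-1/2}$ in (b) is attained for every $\alpha$. The order $1/n$ in (a) is attained for every $\alpha\ne1/2$.
- **(ii)** Let the oracle test compare $T$ with its exact null quantile. In (a)–(c), and in (d) when $h\to0$ slowly enough, the test disagrees with the oracle with probability tending to zero as $n\to\infty$. This holds uniformly in $\mu_1,\mu_2$, the dimension and the admissible distributions.

The number $\nu_0$ is large, and neither it nor the number 80 has been optimized. For observations that are not identically distributed within groups, our covariance comparison is stronger than Assumption 3 of [2].

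### Previous results

Wang and Xu [2] give no rate. Without eigenvalue assumptions, Huang, Liu, Duncan and Gandy [3] approximate degree-two U-statistics by Gaussian quadratic forms at rate $n^{-1/14}$. Huang and Orbanz [4] show that, with three moments, the Kolmogorov distance can be of order $n^{-1/12}$. These papers allow more general kernels than we do.

For the Behrens–Fisher problem with arbitrary spectra, P. Wang [5] gives a test that is exact for Gaussian data. For non-Gaussian data, that paper bounds the error of the resampling distribution by $Cn^{-1/42}$.

For the squared norm of a sum, Fang and Koike [6] obtain $n^{-1/8}+(p/n)^{1/6}$ in the isotropic case, together with bootstrap versions. Bentkus and Götze [7, 8] and Götze and Zaitsev [9] obtain the rate $1/n$, with constants that depend on individual eigenvalues. Naumov, Samsonov, Spokoiny and Ulyanov [10] recently proved the sharp bound $C\,\mathrm r(\Sigma)/n$ under spectral conditions, where $\mathrm r(\Sigma)$ is the effective rank. The critical values in [7–10] require the covariance to be known, and [10] lists bootstrap calibration as a further direction.

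Classical second-order bootstrap theory [11] uses a fixed dimension and Cramér's condition. Koike [12] treats maximum-type statistics in high dimension under additional structural assumptions.

To our knowledge, Theorem 1 gives the first sharp dimension-free size bounds for this problem, and the first test proved to be second-order accurate uniformly over all covariances without a Gaussian or symmetry assumption.

**Sources of the method.** We use Lindeberg replacement, Götze's symmetrization inequality [13], and a version of the multiplicative inequality of Bentkus and Götze [7, 8]. We linearize the critical value as in [11], and use a concentration inequality with random width in the spirit of [14]. The main new steps are a short dimension-free proof of the multiplicative inequality (Lemma 4) and a localization that removes all spectral assumptions (Lemma 5).

## 2. A general theorem

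Let $(\xi_i,\omega_i)$, $i\le n$, be independent *cells*. The $\xi_i$ are data and the $\omega_i$ are auxiliary randomness. An *array* consists of centred pairs $(X_i,g_i)\in\mathbb R^d\times\mathbb R$, the $i$th pair being a function of the $i$th cell. Put
$$W=\sum_{i\ne j}\langle X_i,X_j\rangle+\sum_ig_i,\qquad \Psi=\sum_i\operatorname{Cov}X_i,\qquad |v|_\Psi^2=\langle\Psi v,v\rangle .$$
We require, for all $i$ and $v$,
$$\frac1K\le\operatorname{tr}\Psi^2\le K,\qquad \frac{|v|_\Psi}{K\sqrt n}\le\|\langle X_i,v\rangle\|_2\le\|\langle X_i,v\rangle\|_\nu\le\frac{K|v|_\Psi}{\sqrt n},\qquad \|g_i\|_{\nu/2}\le\frac Kn. \tag{1}$$
The array is *symmetric* if $(\xi_i,X_i,g_i)$ and $(\xi_i,-X_i,g_i)$ have the same law for each $i$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Psi$, padded with zeros, and let $\tau_r=\sum_{l>r}\lambda_l^2$. Let $G$ be the distribution function of $\sum_l\lambda_l(\zeta_l^2-1)$, where the $\zeta_l$ are independent standard normal variables.

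We consider three cases, each with a rate $\delta$.

- **Case I.** $\nu=4$ and $\tau_{80}\ge1/K$. Here $\delta=1/n$.
- **Case II.** $\nu$ is a sufficiently large absolute constant. Here $\delta=n^{-1/2}$.
- **Case III.** Case II holds and $X_i=(X_i^\circ,n^{-1/8}X_i^\dagger)$, where $(X_i^\dagger,0)$ is a Case I array. Moreover, changing the sign of $X_i^\dagger$ preserves the law of $(\xi_i,X_i^\circ,X_i^\dagger,g_i)$. Here $\delta=1/n$.

Fix $\beta\in(0,1/2)$. Put $I=\mathbb R$ in Case I, and $I=\{x:\beta\le G(x)\le1-\beta\}$ otherwise.

**Theorem 3.** The following hold in each of the three cases.

- **(i)** $\sup_{x\in I}|P(W\le x)-G(x)|\le C(K,\beta)\,\delta$.
- **(ii)** Let $W^*$ come from a symmetric array of the same case, on the same cells, with eigenvalues satisfying $\sum_l(\lambda_l-\lambda_l^*)^2\le K/n^2$. Let $\hat q$ be the $(1-\alpha)$-quantile of $W^*$ given $\xi=(\xi_1,\dots,\xi_n)$. Then $|P(W>\hat q)-\alpha|\le C(K,\alpha)\,\delta$.

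Taking $X_i^*=\varepsilon_iX_i$ and $g_i=g_i^*=0$ shows that the theorem also covers the one-sample sign-flip test.

**Conventions.** The constants in $c$, $C$ and $\lesssim$ depend only on $K,\alpha,\beta$ and on fixed exponents. We may assume that $n$ is large. We split the cells into ten *blocks*, each with at least $n/20$ cells.

We often use the following moment bounds. Let $Z_j$ be independent and centred, with $\|\langle Z_j,v\rangle\|_\nu\lesssim\|\langle Z_j,v\rangle\|_2$ for all $v$. Let $S=\sum_j Z_j$ have covariance $\Omega$, and let $M\succeq0$. Then
$$\|\langle S,v\rangle\|_\nu\lesssim|v|_\Omega,\qquad \|\langle MS,S\rangle\|_{\nu/2}\lesssim\operatorname{tr}(M\Omega),\qquad \Big\|\sum_{i\ne j}\langle Z_i,Z_j\rangle\Big\|_\nu^2\lesssim\operatorname{tr}\Omega^2. \tag{2}$$
The first bound is the Marcinkiewicz–Zygmund inequality. The second follows by Minkowski's inequality in an eigenbasis of $M$. For the third, Burkholder's inequality bounds the left side by a constant times
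$$\sum_j\|\langle Z_j,S_{<j}\rangle\|_\nu^2\lesssim\sum_j\|\langle\operatorname{Cov}(Z_j)S_{<j},S_{<j}\rangle\|_{\nu/2},$$
where $S_{<j}=\sum_{i<j}Z_i$. Now apply the second bound.

## 3. A dimension-free multiplicative inequality

Let $A$ be a block. Let $V_i$, $i\in A$, be independent symmetric vectors that satisfy the bounds on $X_i$ in (1) with $\nu=4$. For $D\subseteq A$, define the random function
$$\Phi_D(t)=\sup_{b\in\mathbb R^D}\Big|E_\varepsilon\exp\Big(\mathrm it\sum_{i\ne j\in D}\varepsilon_i\varepsilon_j\langle V_i,V_j\rangle+\mathrm i\sum_{i\in D}b_i\varepsilon_i\Big)\Big|,$$
where $E_\varepsilon$ averages over independent signs. Write $\Phi=\Phi_A$ and $\eta(t)=1/|t|+|t|/n$.

**Lemma 4.** Let $s\ge1$ be an integer and $r=8(s+1)$, and suppose $\tau_r>0$. There is a function $\Lambda\ge1$ of $(V_i)$, with $\|\Lambda\|_2\lesssim\tau_r^{-2(s+1)}$, such that for all $t,t'$,
$$\Phi(t)\Phi(t')\le\Lambda\,\eta(t-t')^s,\qquad \Phi(t)\le\Lambda\,\eta(t)^s. \tag{3}$$
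If $s\ge7$, then also
$$\int_{\sqrt n/2}^n\Phi(t)\,\frac{dt}t\lesssim\frac\Lambda n. \tag{4}$$
Without any spectral assumption, $E\Phi(t)\lesssim\eta(t)^{1/8}$.

*Proof.* **Step 1: reduction to the difference of frequencies.** Multiply an expectation in $\Phi(t)$ by the conjugate of one in $\Phi(t')$, using independent signs $\varepsilon,\varepsilon'$. Condition on $D=\{i:\varepsilon_i=\varepsilon_i'\}$ and on the signs outside $D$. The phase becomes $(t-t')\sum_{i\ne j\in D}\varepsilon_i\varepsilon_j\langle V_i,V_j\rangle$ plus an affine function of the remaining signs. Hence
$$\Phi(t)\Phi(t')\le\bar\Phi(t-t'),\qquad \bar\Phi:=E_D\Phi_D,$$
where $D$ is a uniformly random subset of $A$. Note that $\Phi(0)=1$.

**Step 2: decay.** We claim that for every integer $r\ge1$ and $100\le\Gamma\le n$, with $\eta=\eta(\Gamma)$,
$$E\sup_{\Gamma\le\gamma\le2\Gamma}\bar\Phi(\gamma)^2\lesssim\eta^{r/4}\tau_{r-1}^{-r/2}. \tag{5}$$

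Split $A=A_0\cup A_1$ with $|A_0|=\lceil n/\Gamma\rceil$, so that $|A_1|\gtrsim n$. For a large constant $C_0$, put
$$J=\{i\in D\cap A_0:|V_i|_\Psi^2\le C_0/n\},\qquad v=\sum_{i\in J}(\varepsilon_i-\varepsilon_i')V_i=:\sum_{i\in A_0}Z_i,$$
with fresh independent signs.

In $\Phi_D$, fix the signs outside $J\cup(D\cap A_1)$. Apply Cauchy–Schwarz to the average over the signs in $D\cap A_1$, and expand the square by duplicating the signs in $J$. With $y_j=\langle V_j,v\rangle$, this gives
$$\Phi_D(\gamma)^2\le E_{\varepsilon,\varepsilon'}\prod_{j\in D\cap A_1}|\cos2\gamma y_j|\le E_{\varepsilon,\varepsilon'}\prod_{j\in D\cap A_1}\big(1-\Gamma^2y_j^2\,1\{|y_j|\le1/(4\Gamma)\}\big).$$
The right side does not depend on $\gamma$.

Given $v$, the truncated second moment of $y_j$ is at least $Ey_j^2-16\Gamma^2Ey_j^4$. This is at least $c|v|_\Psi^2/n$ when $\Gamma^2|v|_\Psi^2\le cn$. The left side of (5) is therefore at most
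$$P(\Gamma^2|v|_\Psi^2>cn)+E\exp(-c\Gamma^2|v|_\Psi^2).$$
The $Z_i$ are independent and symmetric, with $|Z_i|_\Psi^2\lesssim1/n$. By the Kahane–Khintchine inequality, $E|v|_\Psi^{2m}\lesssim\Gamma^{-m}$. So the first term is $O(\eta^m)$ for every $m$.

For the second term, note that the $Z_i$ satisfy the bounds on $X_i$ in (1), with other constants. Indeed, by Cauchy–Schwarz the truncation removes at most half of the variance in each direction when $C_0$ is large. Thus
$$|Ee^{\mathrm i\langle u,Z_i\rangle}|\le\exp(-c|u|_\Psi^2/n)\qquad\text{for }|u|_\Psi^2\le cn.$$
Take $\vartheta=c\Gamma\eta^{-1/2}\le c\Gamma^2$ and an independent $g\sim N(0,\Psi)$. Then
$$Ee^{-\vartheta|v|_\Psi^2}=Ee^{\mathrm i\sqrt{2\vartheta}\langle g,v\rangle}\le P(2\vartheta|g|_\Psi^2>cn)+E\exp(-c\eta^{-1/2}|g|_\Psi^2).$$
Here $|g|_\Psi^2=\sum\lambda_l^2\zeta_l^2$ has bounded moments, and $\vartheta/n\lesssim\eta^{1/2}$. So the probability is $O(\eta^m)$ for every $m$. The last expectation equals $\prod_l(1+2c\eta^{-1/2}\lambda_l^2)^{-1/2}$. Since $\prod_l(1+x\lambda_l^2)\ge(x\tau_{r-1})^r/r!$, we obtain (5).

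**Step 3: the pointwise bounds.** Outside $100\le|\gamma|\le n$ we have $\eta(\gamma)\ge1/100$, and all bounds are trivial. Taking $r=1$ in (5) proves the last assertion of the lemma. For (3), put
$$\Lambda=100^s+\sup_{100\le\gamma\le n}\bar\Phi(\gamma)\eta(\gamma)^{-s}.$$
Apply (5) with $r=8(s+1)$ and sum over dyadic $\Gamma$, using $\sum_\Gamma\eta(\Gamma)\lesssim1$.

**Step 4: the integral.** For $0<y<1$, let $L_y=\{t\in[\sqrt n/2,n]:\Phi(t)>\Lambda y^{s/2}\}$. By (3), two points of $L_y$ are at distance less than $2/y$ or more than $ny/2$. Hence $L_y$ has measure $O(y^{-2})$. Every $t\in L_y$ also satisfies $y<\eta(t)\lesssim t/n$. So $\int_{L_y}dt/t\lesssim y^{-3}/n$, and
$$\int_{\sqrt n/2}^n\Phi(t)\frac{dt}t\lesssim\frac\Lambda n\int_0^1y^{s/2-4}\,dy\lesssim\frac\Lambda n. \qquad\square$$

## 4. Localization and smoothing

For a block $A$, let $\mathcal G_A$ be the $\sigma$-field generated by the cells outside $A$. For a symmetric array we also allow the *enlarged* version of $\mathcal G_A$, which in addition contains the data $\xi_i$, $i\in A$.

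In either version we can realize the cells of $A$ so that $X_i=U_i+\varepsilon_iV_i$ and $g_i$ is affine in $\varepsilon_i$. The signs are independent of all these coefficients and of $\mathcal G_A$, and the $V_i$ are as in Section 3. In the first version, let $\varepsilon_i$ choose between two independent copies of cell $i$. In the enlarged version, use symmetry and take $U_i=0$. Consequently
$$|E[e^{\mathrm itW}\mid\mathcal G_A]|\le E[\Phi(t)\mid\mathcal G_A]. \tag{6}$$

Estimates (6)–(10) and Lemma 5 also hold, with the same proofs, for the *modified statistic* $W_\theta$. It is obtained by replacing $(X_i,g_i)$ with $(\theta_iX_i,\theta_i^2g_i)$, where $|\theta_i|\le1$, for at most three indices outside $A$.

Given $a>0$, let $I^j$ be the $ja$-neighbourhood of $I$. Let $0\le\chi\le1$ be smooth, equal to 1 on $I^3$ and supported in $I^4$, with derivatives bounded in terms of $a$. Put
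$$\varphi(t)=E[\chi(W)e^{\mathrm itW}\mid\mathcal G_A].$$

When $\Psi$ has rank one, the Gaussian characteristic function decays only like $t^{-1/2}$. The next lemma shows that the cutoff removes this obstruction for every spectrum.

**Lemma 5.** Assume (1) with $\nu\ge32s$, where $s\ge1$ is an integer, and let $I=\{\beta\le G\le1-\beta\}$. There are constants $a,c_1\in(0,1]$ such that
$$E|\varphi(t)|\lesssim(1+|t|)^{-s}\qquad\text{for }|t|\le c_1\sqrt n.$$

*Proof.* We may assume that $t$ is positive and large. By Chebyshev's inequality, $I\subset[-C,C]$. Hence $\hat\chi$ decays faster than any power, uniformly.

Put $r=8(2s+2)$. If $\tau_r\ge t^{-1/4}$, then Lemma 4 with exponent $2s+1$ gives $E\Phi(u)\lesssim t^{s+1}t^{-2s-1}=t^{-s}$ for $|u-t|\le t/2$. Convolving (6) with $|\hat\chi|$ proves the claim. From now on suppose $\tau_r<t^{-1/4}$.

**Step 1: the cutoff avoids the critical value of the quadratic form.** We have $\lambda_1^2\ge1/(2Kr)$. Choose $a$ so that this bound implies $P(\lambda_1\zeta_1^2\le6a)\le\beta/2$.

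Let $\Pi$ project onto those of the first $r$ eigenvectors whose eigenvalue is at least $t^{-1/8}$. Put $b=\operatorname{tr}(\Pi\Psi)\lesssim1$. The squares of the other eigenvalues sum to at most $(r+1)t^{-1/4}$. Chebyshev's inequality therefore gives $G(-b+5a)<\beta$ for large $t$. Hence
$$\operatorname{supp}\chi\subset[-b+a,\,C].$$

**Step 2: the gradient is not small.** Choose $B\subset A$ with $|B|=\lceil nt^{-3/2}\rceil\ge t^{1/2}$. Let $S_B$ and $S$ be the sums of the $X_i$ inside and outside $B$. Write
$$W=W_{\rm out}+2\langle S_B,S\rangle+W_B,$$
where $W_{\rm out}$ and $W_B$ are the statistics of the two subfamilies. We have $W_{\rm out}=|\Pi S|^2-b+R$, where
$$R=\Big(b-\sum_{i\notin B}|\Pi X_i|^2\Big)+\sum_{i\ne j\notin B}\langle(1-\Pi)X_i,X_j\rangle+\sum_{i\notin B}g_i .$$
By (1) and (2), both $R$ and $|(1-\Pi)S|_\Psi$ are $O(t^{-1/8})$ in $L^{\nu/2}$. So outside an event of probability $O(t^{-2s})$, we have $|R|\le a/2$ and $|(1-\Pi)S|_\Psi\le1$. In that case $W_{\rm out}\in\operatorname{supp}\chi$ forces $a/2\le|\Pi S|^2\le C$, and hence
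$$ct^{-1/8}\le|S|_\Psi^2\le C.$$

For such $S$ and small enough $c_1$, the inequality $\sin^2y\ge y^2-y^4/3$ gives
$$E[\cos^2(2t\langle V_i,S\rangle)\mid S]\le1-ct^{15/8}/n\qquad(i\in B).$$
Therefore, for any $B'\subset B$ with $|B'|\gtrsim|B|$,
$$E\Big[1\{W_{\rm out}\in\operatorname{supp}\chi\}\prod_{i\in B'}\cos^2(2t\langle V_i,S\rangle)\Big]\lesssim t^{-2s}+e^{-ct^{3/8}}\lesssim t^{-2s}. \tag{7}$$

**Step 3: expansion.** Put $y=W-W_{\rm out}$ and $z=tW_B$. By (1) and (2), both are $O(t^{-1/2})$ in $L^{\nu/2}$. We have
$$\chi(W)e^{\mathrm itW}=e^{\mathrm itW_{\rm out}}\,e^{2\mathrm it\langle S_B,S\rangle}\,\chi(W_{\rm out}+y)e^{\mathrm iz}.$$
Replace $\chi(W_{\rm out}+y)e^{\mathrm iz}$ by its Taylor polynomial of degree $2s-1$ in $(y,z)$. The error is $O(t^{-s})$ in $L^1$. The coefficients are bounded, and they vanish unless $W_{\rm out}\in\operatorname{supp}\chi$.

Split $B$ into $4s$ nearly equal parts. Each of $y$ and $z$ is a sum of terms that involve at most two parts. So the polynomial is a sum of $O(1)$ products, each bounded in $L^2$ and each missing some part $B'$. Averaging over the signs in $B'$ produces the factor $\prod_{i\in B'}\cos(2t\langle V_i,S\rangle)$. Cauchy–Schwarz and (7) finish the proof. $\square$

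### The Fourier bounds in the three cases

In Case I take $a=1$, $\chi\equiv1$ and $t_1=\sqrt n$. In Cases II and III take $a$ and $t_1=c_1\sqrt n$ from Lemma 5, with $s$ large. Let $N=t_1$ in Case II and $N=n$ otherwise, so that $1/N\asymp\delta$. Define
$$\Theta=1+\int_{|t|\le t_1}|t|^7|\varphi(t)|\,dt,\qquad \Xi=\int_{t_1/2\le|t|\le N}\frac{|\varphi(t)|}{|t|}\,dt .$$
Then, for any prescribed $m\ge1$,
$$\Theta+n\Xi\lesssim\Lambda_A\quad\text{(Case I)},\qquad\quad \|\Theta\|_{2m}\lesssim1,\quad\|\Xi\|_2\lesssim n^{-2}\quad\text{(Cases II, III)}. \tag{8}$$
Here $\Lambda_A$ depends only on block $A$, and $\|\Lambda_A\|_2\lesssim1$.

In Case I this follows from (6) and Lemma 4 with $s=9$ and $r=80$, taking $\Lambda_A=E[\Lambda\mid\mathcal G_A]$. In Case II, and for $\Theta$ in Case III, it follows from Lemma 5 with $s=18m$ and from $|\varphi|\le1$.

For $\Xi$ in Case III, randomize only the signs of the $X_i^\dagger$, $i\in A$. Lemma 4 gives
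$$\|E[e^{\mathrm itW}\mid\mathcal G_A]\|_2\lesssim\eta(n^{-1/4}t)^9\lesssim n^{-9/4}\qquad(t_1/4\le|t|\le2n).$$
Convolve with $|\hat\chi|$ and integrate.

### Three consequences

Fix an even Schwartz function $\psi$ whose Fourier transform is 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Write $\psi_t(y)=t\psi(ty)$, $H_t(y)=\int_{-\infty}^y\psi_t$ and $H=H_{t_1}$.

**Derivative bounds.** For $x\in I^2$ and $0\le j\le8$,
$$|E[H^{(j)}(x-W)\mid\mathcal G_A]|\lesssim\Theta. \tag{9}$$
This is trivial for $j=0$. For $j\ge1$, insert $1=\chi(W)+(1-\chi(W))$. Fourier inversion bounds the first part. In the second part $|x-W|\ge a$, where $H^{(j)}$ is bounded.

Let $w$ be a function of the cells outside $A$. By (8), (9), and independence or Hölder's inequality,
$$\big\|E[wH^{(j)}(x-W)\mid\mathcal G_A]\big\|_m\lesssim\begin{cases}\|w\|_m&\text{in Case I, for }m\le2,\\ \|w\|_{2m}&\text{in Cases II and III.}\end{cases} \tag{10}$$

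**Smoothing.** For a $\sigma$-field $\mathcal H\subset\mathcal G_A$, put $F_{\mathcal H}(x)=E[H(x-W)\mid\mathcal H]$. Simultaneously for all $x\in I^1$,
$$|P(W\le x\mid\mathcal H)-F_{\mathcal H}(x)|\lesssim\delta\Big(1+\sup_{|y-x|\le a}|F'_{\mathcal H}(y)|\Big)+E[\Xi\mid\mathcal H]. \tag{11}$$

To prove this, choose a Schwartz function $M\ge|1_{[0,\infty)}-H_1|$ with Fourier support in $[-1,1]$. One can take a sum of translates of a nonnegative band-limited bump, with rapidly decreasing coefficients. With $M_N(y)=NM(Ny)$,
$$|1_{[0,\infty)}-H-(H_N-H)|\le N^{-1}M_N*\psi_{t_1}+N^{-1}(M_N-M_N*\psi_{t_1}).$$
Evaluate at $x-W$ and take conditional expectations. The first term on the right contributes $N^{-1}(M_N*F'_{\mathcal H})(x)$, which is bounded by the first term in (11).

The functions $H_N-H$ and $N^{-1}(M_N-M_N*\psi_{t_1})$ are $O(n^{-2})$ outside $[-a,a]$. Their Fourier transforms are $O(1/|t|)$ and are supported in $t_1/2\le|t|\le N$. As in the proof of (9), they contribute $O(E[\Xi\mid\mathcal H]+n^{-2})$. This proves (11).

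**Concentration with random width.** Let $\|\cdot\|_*$ be the $L^1$ norm in Case I and the $L^2$ norm otherwise. Call $\rho\ge0$ *negligible* if, outside an event of probability $O(\delta)$, it is at most a sum of $O(1)$ variables $\rho'\ge0$ with two properties: $\|\rho'\|_*\lesssim\delta$, and $\rho'$ is a function of the cells outside some block. For negligible $\rho$ and $x\in I$,
$$P(|W-x|\le C\rho)\lesssim\delta. \tag{12}$$

By a union bound, it suffices to treat one $\rho'$ that is a function of the cells outside $A$. The event $C\rho'>a/2$ has probability $O(\delta)$. On its complement, (9) and (11) with $\mathcal H=\mathcal G_A$ give
$$P(|W-x|\le C\rho'\mid\mathcal G_A)\lesssim(\rho'+\delta)\Theta+\Xi .$$
Now take expectations and use (8).

## 5. Proof of Theorem 3(i)

**Gaussian arrays.** Replace each $X_i$ by a Gaussian vector with the same covariance, and take $g_i=|X_i|^2-E|X_i|^2$. The result is an array of the same case, and its statistic has law $G$.

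If $\sum(\lambda_l-\lambda_l^*)^2\lesssim n^{-2}$, then the corresponding distribution functions satisfy
$$\sup_I|G-G^*|\lesssim\delta. \tag{13}$$
To see this, write $\zeta=n^{-1/2}\sum_i\gamma_i$ with independent standard normal vectors $\gamma_i$. Use the Gaussian array $X_i=n^{-1/2}\Psi^{1/2}\gamma_i$, with coordinates taken in an eigenbasis of $\Psi$. The difference $\sum(\lambda_l-\lambda_l^*)(\zeta_l^2-1)$ is a sum of $O(1)$ terms, each involving at most two blocks and each of $L^2$ norm $O(1/n)$. So (12) applies.

**Truncation in Case I.** The variable $|X_i|_\Psi^2+|g_i|$ has second moment $O(n^{-2})$. Using it and an auxiliary uniform variable, choose an event $\mathcal E_i$ of probability exactly $n^{-2}$, outside which it is at most $C$. On $\mathcal E_i$, replace $(X_i,g_i)$ by its conditional mean on $\mathcal E_i$.

This preserves centring, symmetry and the upper moment bounds. By Jensen's inequality, the new array satisfies
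$$|X_i|_\Psi+|g_i|\lesssim1 .$$
The variance lost in direction $v$ is at most $E[\langle X_i,v\rangle^2;\mathcal E_i]\lesssim n^{-2}|v|_\Psi^2$. So each eigenvalue changes by a factor $1+O(1/n)$. The statistic changes with probability at most $1/n$. By (13), we may assume in Case I that the array is truncated.

**Derivatives of $W_\theta$.** Let $J$ be the set of modified indices, with $|J|\le3$. Split $S=\sum_{l\notin J}X_l=S_1+\dots+S_{10}$ along the blocks. For distinct $i,j\in J$ put
$$\sigma=1+\sum_b|S_b|_\Psi,\qquad c_{ij}=\langle X_i,X_j\rangle,$$
$$u_i=\sum_b|\langle X_i,S_b\rangle|+|g_i|^{1/2}+|g_i|,\qquad d_i=u_i+\sum_{j\in J\setminus\{i\}}|c_{ij}| .$$
The statistic $W_\theta$ is quadratic in $\theta$. Its derivative $\partial_iW_\theta$ is a sum of *pieces*, each $O(d_i)$ and each involving at most one $S_b$. Also $|\partial_i^2W_\theta|\lesssim d_i^2$ and $\partial_i\partial_jW_\theta=2c_{ij}$.

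A product of at most six pieces and a function of the cells in $J$ involves at most nine blocks. So (10) applies to every such product, with $A$ a remaining block that does not meet $J$.

In Cases II and III, $d_i=O(n^{-1/2})$ and $c_{ij}=O(1/n)$ in every $L^m$ that we need. In Case I, let $E_i$ denote integration over cell $i$ alone. If the other cells of $J$ are truncated, then
$$E_id_i^4\lesssim\sigma^4n^{-2},\qquad Ec_{ij}^4\lesssim n^{-4},\qquad E\sigma^m\lesssim1\ \text{ for every fixed }m. \tag{14}$$
The first two bounds follow from (1) and (2). The last follows by symmetrization and the Kahane–Khintchine inequality, because the $|X_l|_\Psi^2$ are independent and bounded, with bounded total mean. By (2), it remains true if some cells outside $J$ are Gaussian.

**First replacement.** Fix $x\in I$ and let $f(y)=H(x-y)$. Replace the cells by Gaussian cells one at a time. All intermediate arrays satisfy (1) with the same $\Psi$, so (10) holds for them.

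At step $i$, take $J=\{i\}$ and $y=2\langle X_i,S\rangle$. Expand $f(W_\theta)=f(W_0+\theta y+\theta^2g_i)$ to third order at $\theta=0$, and evaluate at $\theta=1$. The terms of order at most two have the same expectation for the two versions of the cell. The fourth-order remainder has weights $O(d_i^4)$, so its expectation is $O(n^{-2})$ by (10).

The third-order term is $\frac16y^3f'''(W_0)+yg_if''(W_0)$. It has mean zero for a Gaussian cell. For an original cell we show that
$$E[y^3f'''(W_0)]=O(n^{-2}),\qquad E[yg_if''(W_0)]=O(n^{-2}). \tag{15}$$

**Second replacement.** Both expectations in (15) vanish if every other non-Gaussian $X_j$ is multiplied by an independent sign. Indeed, changing the signs of all $X_j$, $j\ne i$, then preserves their joint law, fixes $W_0$ and reverses $y$.

Introduce these signs one at a time. For cell $j$, take $J=\{i,j\}$ with $\theta_i=0$, and expand to second order in $\theta_j$. The terms of order at most two have equal expectations before and after symmetrization.

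In the third derivative, $l\le3$ differentiations fall on $y^3$ or $yg_i$. The others produce a weight $O(u_j^{3-l})$. In Case I, integrating over cell $i$ bounds each resulting part of $\partial_j^l(y^3)$ or $\partial_j^l(yg_i)$ in absolute mean by $Cn^{-3/2}\sigma^3|X_j|_\Psi^l$. The full weight therefore has $L^1$ norm at most
$$Cn^{-3/2}E\big[\sigma^3|X_j|_\Psi^l\,u_j^{3-l}\big]\lesssim n^{-3}.$$
In Cases II and III, Hölder's inequality gives the bound $O(n^{-3})$ in $L^2$. Applying (10) and summing over $j$ proves (15).

Summing over $i$, we find that $Ef(W)$ is within $O(1/n)$ of its Gaussian value. Finally apply (11), with trivial $\mathcal H$, to both arrays. $\square$

## 6. Proof of Theorem 3(ii)

Let $q=G^{-1}(1-\alpha)$, $\beta=\min(\alpha,1-\alpha)/4$ and $\hat F(x)=P(W^*\le x\mid\xi)$. By (12) for a Gaussian array, $[q-c,q+c]\subset I$. By (13), $I$ lies in the corresponding interval for the starred array with parameter $\beta/2$. We use the objects of Section 4 for the starred array, with the enlarged $\sigma$-fields.

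In Case I, truncate the starred array as in Section 5. This changes the conditional distribution function by at most $\rho_0=\sum_iP(\mathcal E_i\mid\xi_i)$, which is negligible. We keep the notation $\hat F$ for the untruncated one. In the other cases set $\rho_0=0$.

Regard $\tilde F(x)=E[H(x-W^*)\mid\xi]$ as a random element of the Sobolev space of functions on $[q-2a,q+2a]$ with two square-integrable derivatives. Its Hilbert norm $|\cdot|_{\rm S}$ dominates the $C^1$ norm, up to a constant.

Let $\tilde F_\theta$ be defined from $W^*_\theta$ in the same way. For a set $J$ of modified indices, put
$$\Delta_J=\sum_{\theta\in\{0,1\}^J}(-1)^{|J|-\sum_i\theta_i}\tilde F_\theta .$$

**Lemma 6.** For $1\le|J|\le3$, the variable $|\Delta_J|_{\rm S}$ is $O(n^{-|J|})$ in $L^2$. In Cases II and III this holds in any prescribed $L^m$, if $\nu$ is large enough.

*Proof.* By symmetry, $\tilde F_\theta$ is even in each $\theta_i$. Hence
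$$\Delta_J=\int_{[0,1]^J}\prod_{i\in J}(1-\theta_i)\ \Big(\prod_{i\in J}\partial_i^2\Big)\tilde F_\theta\,d\theta .$$
Counting the two derivatives in $x$, at most eight derivatives of $H$ occur. By (10), it is enough to bound the weights. For $J=\{1,2,3\}$ they are dominated, up to relabelling, by
$$d_1^2d_2^2d_3^2,\qquad c_{12}^2d_3^2,\qquad |c_{12}|d_1d_2d_3^2,\qquad |c_{12}c_{23}|d_1d_3,\qquad |c_{12}c_{23}c_{13}| . \tag{16}$$
For $|J|=2$ they are $d_1^2d_2^2$, $c_{12}^2$ and $|c_{12}|d_1d_2$. For $|J|=1$ the weight is $d_1^2$. In Cases II and III, Hölder's inequality finishes the proof.

In Case I, first split the expectation according to which of the $|c_{ij}|$ exceed 1. These events are invariant under sign changes, so evenness is preserved. On a part where $|c_{12}|>1$, use the integral formula only in $\theta_3$, and bound the four terms with $\theta_1,\theta_2\in\{0,1\}$ separately. The weight is then at most $c_{12}^2d_3^2$, or $c_{12}^2$ when $|J|=2$. By (14), $Ec_{12}^4d_3^4\lesssim n^{-6}$ and $Ec_{12}^4\lesssim n^{-4}$.

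It remains to bound the second moments in (16) on the event that all $|c_{ij}|\le1$. The second weight has just been treated.

For the first weight, use $d_i^4\lesssim u_i^4+\sum_jc_{ij}^4$ and expand the product. Say that $i$ *points to* $j$ in a term if the $i$th factor is $c_{ij}^4$. An index to which no remaining index points can be integrated out, which gives a factor $O(\sigma^4n^{-2})$. Repeat until nothing, or only a cycle, is left. A two-cycle contributes at most $Ec_{12}^4\lesssim n^{-4}$. A three-cycle contributes at most $Ec_{12}^4c_{23}^4\lesssim n^{-6}$. The total is always $O(n^{-6})$.

The square of the third weight is the product of the first two. The square of the fourth is a product of two weights of the second type. So Cauchy–Schwarz handles both. For the fifth, Cauchy–Schwarz in cell 3 and then in cells 1 and 2 gives
$$Ec_{12}^2c_{23}^2c_{13}^2\le(Ec_{12}^4\,Ec_{23}^4\,Ec_{13}^4)^{1/2}\lesssim n^{-6}.$$
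The same estimates cover $|J|\le2$. $\square$

**Hoeffding decomposition.** Write
$$\tilde F=F+L+R_2+R_3.$$
Here $F=E\tilde F$, $L=\sum_i\ell_i$ is the linear part, $R_2$ is the part of degree two, and $R_3$ collects all higher degrees.

Let $E_i$ now integrate over $\xi_i$. The operator $\prod_{i\in J}(1-E_i)$ annihilates every term of $\Delta_J$ except $\tilde F$. So the Hoeffding components indexed by supersets of $J$ have total squared norm at most $E|\Delta_J|_{\rm S}^2$. Lemma 6 gives
$$\big\||\ell_i|_{\rm S}\big\|_m\lesssim n^{-1},\qquad E|R_2|_{\rm S}^2\lesssim n^{-2},\qquad E|R_3|_{\rm S}^2\lesssim n^{-3}. \tag{17}$$

In Case I, $m=2$. In the other cases, first fix an absolute order $\nu_1\ge8$ that suffices for part (i) and for (12). Then take $m=\nu_1/2$. This determines the moment order $\nu$ needed in part (ii).

We claim that
$$\rho=\delta+\rho_0+E[\Xi\mid\xi]+|L|_{\rm S}^2+|R_2|_{\rm S}+|R_3|_{\rm S}$$
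is negligible.

- For $E[\Xi\mid\xi]$, use (8).
- For $L$, split the sum along blocks, and use (17) with the Marcinkiewicz–Zygmund inequality.
- For $R_2$, split into orthogonal parts, each involving at most two blocks.
- For $R_3$, Chebyshev's inequality gives $P(|R_3|_{\rm S}>1/n)\lesssim1/n$.

**The slope at $q$.** By Prékopa's theorem $G$ is log-concave, since the set $\{(z,x):\sum\lambda_l(z_l^2-1)\le x\}$ is convex. Chebyshev's inequality gives $G^{-1}(1-\beta)-q\lesssim1$. Concavity of $\log G$ then yields
$$|G(q+y)-G(q)|\ge c|y|\qquad(|y|\le c). \tag{18}$$
By (11), part (i) and (13), $|F-G|\lesssim\delta$ near $q$. By (9), $|F''|\lesssim1$ there. A difference quotient with step $\sqrt\delta$ now gives $F'(q)\ge c$.

**Linearizing the critical value.** By (11) and Taylor's formula, uniformly for $|y|\le c$,
$$\hat F(q+y)=1-\alpha+F'(q)\,y+L(q)+O(y^2+\rho).$$
Put $y_0=-L(q)/F'(q)$, so that $y_0^2\lesssim\rho$. Evaluate the last display at $y=y_0\pm C\rho$, with $C$ large. This shows that
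$$|\hat q-q-y_0|\le C\rho\qquad\text{on the event }\{\rho\le c\}. \tag{19}$$
The complement of this event has probability $O(\delta)$.

Now $W'=W-y_0$ is the statistic of the array $(X_i,\ g_i+\ell_i(q)/F'(q))$. By (17), this is an array of the same case as $W$, with moment order 4 or $\nu_1$. Part (i) gives $P(W'>q)=\alpha+O(\delta)$. By (19) and (12),
$$|P(W>\hat q)-P(W'>q)|\le P(\rho>c)+P(|W'-q|\le C\rho)\lesssim\delta. \qquad\square$$

## 7. Proof of Theorem 1

Rescale so that $\operatorname{tr}\Psi_0^2=1$. Distribute the consecutive pairs of each sample as evenly as possible among $n$ cells, and put any unpaired observation in the first cell. Each cell then contains $\asymp n_k/n$ observations of sample $k$. Its auxiliary variable consists of all signs attached to its pairs.

**The two arrays.** Choose $\mathbf u_1,\mathbf u_2\in\mathbb R^2$ with $|\mathbf u_k|^2=n_k/(n_k-1)$ and $\langle\mathbf u_1,\mathbf u_2\rangle=-1$. Put
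$$Z_{k,j}=\mathbf u_k\otimes(Y_{k,j}-\mu_k)/n_k .$$
Under the null hypothesis, $T$ is the sum of $\langle Z,Z'\rangle$ over all ordered pairs of distinct members of this family.

Let $X_i$ be the sum of the $Z$'s in cell $i$, and let $g_i$ be the sum of $\langle Z,Z'\rangle$ over ordered pairs within that cell. Then $T=W$. Condition A gives $\operatorname{Cov}X_i\asymp\Psi/n$ in the semidefinite order, and (2) gives the moment bounds in (1).

In the same way, $T^*=W^*$ for a symmetric array. It is built from the vectors $\varepsilon_{k,j}\mathbf u_k^*\otimes\tilde Y_{k,j}/m_k$, where $|\mathbf u_k^*|^2=m_k/(m_k-1)$ and $\langle\mathbf u_1^*,\mathbf u_2^*\rangle=-1$.

**Their spectra.** Let $D=\operatorname{diag}(\bar\Sigma_1/n_1,\bar\Sigma_2/n_2)$, so that $\operatorname{tr}D^2\le1$. Let $\Gamma$ be the Gram matrix of $\mathbf u_1,\mathbf u_2$. The nonzero eigenvalues of $\Psi$ are those of $D^{1/2}(\Gamma\otimes I_p)D^{1/2}$.

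Replacing the diagonal entries of $\Gamma$ by 1 changes this matrix by $O(1/n)$ in Frobenius norm, and gives the nonzero eigenvalues of $\Psi_0$. By the Hoffman–Wielandt inequality, the spectra of $\Psi$ and $\Psi_0$ are within $O(1/n)$ in $\ell^2$.

The same holds for $\Psi^*$, because $m_k^{-2}\sum_j\operatorname{Cov}\tilde Y_{k,j}$ lies between $(1\pm C/n)\bar\Sigma_k/n_k$. Parts (a) and (b) are now Cases I and II of Theorem 3(ii).

**Dithering.** Let $(X_i^{*(l)},g_i^{*(l)})$ be the array of $T_l^*$, and put
$$X_i^\dagger=10^{-1/2}\big(X_i^{*(1)},\dots,X_i^{*(100)}\big).$$
In both arrays, append $\sqrt h\,X_i^\dagger$ to the vector and add $\frac h{10}\sum_lg_i^{*(l)}$ to the scalar. This adds $hT^\dagger$ to both statistics. It also appends the same eigenvalues to both spectra.

The total covariance of the $X_i^\dagger$ is $I_{100}\otimes\Psi^*/10$. Its eigenvalues beyond the first 80 have squared sum at least $\operatorname{tr}(\Psi^{*2})/5$. Reversing all dithering signs in cell $i$ changes only the sign of $X_i^\dagger$. So $h=n^{-1/4}$ gives Case III, and a fixed $h$ gives Case I with a constant depending on $h$. This proves (c) and (d). $\square$

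**Remark (Monte Carlo critical values).** With $B$ resamples, the usual test rejects when the statistic exceeds the $j$th largest resampled value, where $j=\lfloor\alpha(B+1)\rfloor\ge1$. This is the test above, run at an independent $\mathrm{Beta}(j,B+1-j)$ level. Our constants are uniform for $\alpha$ in compact subsets of $(0,1)$. So the size is $j/(B+1)+O(\delta+e^{-cB})$.

## 8. Proof of Theorem 2

Let $\mathsf N$ be the standard normal distribution function. In both examples below, the second sample is identically zero and $n_2=n_1$.

### The order $n^{-1/2}$ is attained

Let $p=1$, and let the first sample consist of $2n$ random signs, with $n$ even. Let $M\sim\mathrm{Bin}(n,\frac12)$ count the pairs with unequal entries. Given $M$,
$$T=\frac{S_{n-M}^2-n/2}{n(n-1/2)},\qquad T^*=\frac{S_M^{*2}-M}{n(n-1)},$$
where $S_\ell$ and $S^*_\ell$ denote sums of $\ell$ independent signs. We may restrict to $|M-n/2|\le\sqrt n\log n$. We use the classical estimate
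$$P(|S_\ell|>j)=2\big(1-\mathsf N((j+1)/\sqrt\ell)\big)+O(1/\ell),\qquad 0\le j\equiv\ell\pmod2 .$$

Put $z=\mathsf N^{-1}(1-\alpha/2)$, and let $k$ be the conditional $(1-\alpha)$-quantile of $|S_M^*|$. The test rejects when $|S_{n-M}|>y$, where
$$y=k+\frac{n/2-M}{2k}+o(1).$$
Let $j$ be the largest integer with $j\le y$ and $j\equiv k\pmod 2$. Since $E\sqrt M=E\sqrt{n-M}$,
$$P(\text{reject})-\alpha=-\frac{2\mathsf N'(z)}{\sqrt{n/2}}\Big(E[j+1-k]+E[k-z\sqrt M]+o(1)\Big).$$

The variable $j+1-k=2\lfloor(y-k)/2\rfloor+1$ is almost everywhere an odd function of $y-k$. The variables $y-k$ are uniformly integrable and converge in law to a centred normal variable. So the first expectation tends to zero.

For the second expectation, put $u=z\sqrt M$. With probability tending to one, $k$ is whichever of $\lceil u\rceil-1$ and $\lceil u\rceil$ has the parity of $M$. By the local limit theorem, this parity is asymptotically uniform and independent of $u-z\sqrt{n/2}$, which converges to $N(0,z^2/8)$. The Fourier series of $\lceil u\rceil-u-\frac12$ therefore gives
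$$E[k-u]=\sum_{l\ge1}\frac{e^{-\pi^2l^2z^2/4}}{\pi l}\sin\big(2\pi lz\sqrt{n/2}\big)+o(1).$$
This is a nonzero continuous periodic function evaluated at $z\sqrt{n/2}$, and that sequence is dense modulo one. Hence $\limsup_n\sqrt n\,|P(\text{reject})-\alpha|>0$.

### The order $1/n$ is attained

Let the first sample be $N(0,I_p)$, and let $p\to\infty$ with $n_1$ fixed. Then $\kappa\to1$, and the variables $p^{-1/2}\langle Y_{1,i},Y_{1,j}\rangle$, $i<j$, converge to independent standard normal variables.

In this limit the rescaled $T$ is $N(0,s_{n_1}^2)$, where $s_{n_1}^2=2/(n_1(n_1-1))$. It is independent of the critical value $\hat q$, because $\hat q$ depends only on contrasts orthogonal to $T$. Moreover, $\hat q$ has the same law for $n_1=2n$ and $n_1=2n+1$.

Put $Q=\hat q/s_{2n}$. The difference between the two limiting sizes is
$$E\Big[\mathsf N\Big(Q\sqrt{\tfrac{2n+1}{2n-1}}\Big)-\mathsf N(Q)\Big].$$
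Given their signs, two copies of $T^*/s_{2n}$ are jointly normal. Their variances tend to one, and their correlation tends to zero in probability. Hence the conditional distribution function of $T^*/s_{2n}$ tends to $\mathsf N$ in $L^2$ at each point, and $Q\to z=\mathsf N^{-1}(1-\alpha)$ in probability.

By bounded convergence, $2n$ times the displayed difference tends to $z\mathsf N'(z)$, which is nonzero for $\alpha\ne1/2$. So for large $n$, and then large $p$, one of the two sizes differs from $\alpha$ by at least $c/n$.

### Power

Keep the normalization $\operatorname{tr}\Psi_0^2=1$. For arbitrary means, $T$ differs from its null version by a constant plus a sum of functions of single cells. These terms are affine in the signs of Section 4. Hence (6) and Lemma 4 give $|Ee^{\mathrm itT}|\lesssim\eta(t)^{1/8}$, uniformly in the means. Esseen's concentration inequality yields
$$\sup_xP(|T-x|\le y)\lesssim y^{1/8}\qquad(y\ge n^{-1/2}).$$

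Let $q$ be the Gaussian quantile of the array used by the test. Neither $\hat q$ nor $T^\dagger$ depends on the means. By (19), $\hat q=q+o_P(1)$, and $hT^\dagger=o_P(1)$ whenever dithering is used. By Theorem 3(i) and (18), the exact null quantile of $T$ is also $q+o(1)$.

So, outside an event of probability $o(1)$, the test and the oracle can disagree only if $|T-q|=o(1)$. By the concentration bound this has probability $o(1)$, uniformly. $\square$
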